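\documentclass[abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\up}{{\nearrow}}
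\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Iso}{\mathrm{Iso}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator*{\colim}{colim}

\title{A link criterion for cofinal functors of $\infty$-bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abell\'an and Stern characterized the functors which preserve partially lax colimits by an equivalence between $\infty$-categorical localizations of lax slices. We prove a criterion which requires no $\infty$-categorical localization of the source. It asks for an equivalence of ordinary categories and for the weak contractibility of certain simplicial sets, called intervals and links. It holds for every locally scattered target. We show that this hypothesis is necessary within several large classes of targets. For an EI-category, and in particular a poset, which violates it, no criterion of finite degree exists at all.

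\medskip\noindent
\textbf{Keywords}: Cofinal functor, partially lax colimit, Quillen's Theorem A, link, scattered order.

\medskip\noindent
\textbf{MSC}: 18N65, 18N60, 18A30.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cofinality and localization}

A functor of $\infty$-categories $\cC\to\mathcal D$ is cofinal if and only if the comma categories $\cC_{d/}$ are weakly contractible \cite[Thm.~4.1.3.1]{HTT}. This form of Quillen's Theorem A is useful for two reasons. The comma categories can be written down directly, and their contractibility is a question of ordinary algebraic topology.

Both features are lost for partially lax colimits \cite{GHL}. These are indexed by an $\infty$-bicategory $\DD^\dagger$ with a class of marked 1-morphisms. Their cones commute up to 2-morphisms which are invertible over the marked class. A marking-preserving functor $f\colon\CC^\dagger\to\DD^\dagger$ is \emph{marked cofinal} if restriction along $f$ preserves all such colimits.

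The comma category is now replaced by the lax slice $\CC^\dagger_{d\up}$. Its objects are the morphisms $u\colon d\to f(c)$. An arrow from $u$ to $u'$ consists of $\alpha\colon c\to c'$ and $\theta\colon f(\alpha)u\Rightarrow u'$, and it is marked if $\alpha$ is marked and $\theta$ is invertible. Inverting the marked arrows and all 2-morphisms gives $\infty$-categories
\[
 \cX_d=L_W(\CC^\dagger_{d\up}),\qquad \cY_d=L_W(\DD^\dagger_{d\up}).
\]
Abell\'an and Stern \cite{AS}, following \cite{Ab,AS20}, proved that $f$ is marked cofinal if and only if every $\cX_d\to\cY_d$ is an equivalence. They also gave a version in terms of initial objects of $\cX_d$. Abell\'an, Haugseng and Martini gave model-independent proofs \cite[\S5.5]{AHM}. Cofinality theorems for $(\infty,\infty)$-categories are due to Loubaton \cite[Thm.~4.2.3.21]{Lo} and to Gepner and Heine \cite[Thm.~3.4.12]{GH}.

To our knowledge, all existing characterizations for general markings require control of the mapping spaces of $\cX_d$. These are built from zigzags of unbounded length. If the target is an ordinary category $D$ with its isomorphisms marked, then cofinality says precisely that $D$ is the $\infty$-categorical localization of the source. The criterion then trades one localization problem for several others. In that case Hinich's Key Lemma \cite{Hi} gives a contractibility condition for functors between ordinary categories, but it is sufficient and not necessary.

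This paper asks whether a necessary and sufficient criterion by contractibility exists. The answer depends on whether morphisms of the target can be subdivided indefinitely.

\subsection{The link criterion}

We keep only the part of the above condition that belongs to ordinary category theory. A decategorified condition of this kind appears in \cite[\S6]{AS20}.

\begin{definition}\label{def:main}
Let $f\colon\CC^\dagger\to\DD^\dagger$ be a marking-preserving functor.
\begin{itemize}
\item We call $f$ \emph{classically cofinal} if the functors of homotopy categories $h\cX_d\to h\cY_d$ are equivalences. These are ordinary localizations, presented by the edges and triangles of the slices.
\item For a morphism $m\colon a\to b$ of $\cY_d$, let $\Int(m)=((\cY_d)_{a/})_{/m}$ be the $\infty$-category of factorizations of $m$. It has an initial object $\bot$ and a terminal object $\top$. The \emph{interval} of $f$ over $m$ is the simplicial set
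\[
 \Int_f(m)=\CC_{d\up}\times_{\cY_d}\Int(m).
\]
\item A \emph{cut} of $m$ is a functor $\Int(m)\to\Delta^1$ with $\bot\mapsto0$ and $\top\mapsto1$. The \emph{link} of $f$ at a cut is the simplicial set whose $n$-simplices are the maps
\[
 (\Delta^n)^\op\star\Delta^n\longrightarrow\Int_f(m)
\]
which send the first factor over $0$ and the second over $1$.
\end{itemize}
\end{definition}

The vertices of a link are thus the edges which cross the cut. It is a combinatorial version of the homotopy links of stratified spaces (see \cite{DW}). Intervals and links involve neither the marking of $\CC$ nor any localization of its slices. They do involve $\cY_d$, which depends only on the target.

\begin{definition}\label{def:scattered}
An \emph{ideal} of a category is a set of morphisms closed under composition with arbitrary morphisms on both sides. It is \emph{idempotent} if each member is a composite of two members (compare \cite{KL}). A category is \emph{scattered} if every nonempty idempotent ideal contains an identity. We call $\DD^\dagger$ \emph{locally scattered} if $h((\cY_d)_{/v})$ is scattered for all $d\in\DD$ and $v\in\cY_d$.
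\end{definition}

For a poset, being scattered has its usual meaning: it contains no copy of $\QQ$. Our main result is Theorem~\ref{thm:main}.

\begin{thm*}
Let $\DD^\dagger$ be locally scattered. A marking-preserving functor $f\colon\CC^\dagger\to\DD^\dagger$ is marked cofinal if and only if it is classically cofinal and all of its intervals and links are weakly contractible.
\end{thm*}

There is no hypothesis on the source or on its marking. By Proposition~\ref{prop:examples}, the theorem applies to every $\infty$-bicategory with the maximal marking. With the minimal marking, it applies to scattered posets, finite loop-free 2-categories, finite categories in which idempotents split, and the categories $\Delta$, $\mathrm{Fin}$ and $\mathrm{Fin}_*$.

One would like to remove the hypothesis on the target, if necessary by replacing links with something more elaborate. We show that this is impossible within a broad class of conditions, the \emph{tests of finite degree} of Definition~\ref{def:test}. Such a test examines a homotopy colimit whose terms involve boundedly many simplices of the source at a time. Comma categories, intervals and links all give tests of degree one. The following combines Theorems~\ref{thm:sharp} and~\ref{thm:nogo}. Recall that in an \emph{EI-category} every endomorphism is invertible.

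\begin{thm*}
Let $D$ be an ordinary category with the minimal marking.
\begin{enumerate}
\item Suppose that $D$ is an EI-category, or is left or right cancellative, or has finite hom-sets and split idempotents. Then the link criterion characterizes the marked cofinal functors into $D$ if and only if $D$ is locally scattered.
\item Suppose that $D$ is an EI-category which is not locally scattered, or the monoid $\{1,e\}$ with $e^2=e$. Then no family of tests of finite degree, even together with classical cofinality, characterizes the marked cofinal functors into $D$.
\end{enumerate}
\end{thm*}

Outside the classes in (1), we do not determine exactly which targets satisfy the link criterion.

\subsection{A class of examples}

Let $K$ be a category. Let $\mathbf 2[K]$ be the 2-category with objects $0,1$ whose only nontrivial hom-category is $\mathbf 2[K](0,1)=K$, as in \cite[\S1.3]{AS}. Consider $\mathbf 2[K]\to[1]$ with minimal markings. It is classically cofinal exactly when $K$ is connected. Over $0\to1$, its interval has the homotopy type of the unreduced suspension of $|K|$, and its link has that of $|K|$. If $K$ is acyclic but not simply connected, then only the link detects the failure of cofinality.

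The other two conditions are needed as well. For $[1]\to[0]$ with minimal markings, only classical cofinality fails. For the functor from the $\infty$-groupoid $S^2$ to $[0]$, only the interval condition fails.

The basic example over a target which is not scattered is also easy to describe. Take the poset $\QQ$, and give the morphism $a\leq b$ the group of all permutations of $(a,b)\cap\QQ$ as its 2-automorphisms. The resulting 2-category maps to $\QQ$. This functor is not marked cofinal, although it passes every test of finite degree that all cofinal functors pass.

\subsection{Variances}

We use the variance of \cite{AS}. The statements for the other three kinds of partially lax limits and colimits follow by reversing 1-morphisms, 2-morphisms, or both.

\section{Preliminaries}

All indexing categories are small, and all markings contain the equivalences. We model $\infty$-categories by quasi-categories and $\infty$-bicategories by fibrant scaled simplicial sets. Connected spaces are nonempty, and a space is \emph{acyclic} if it has the integral homology of a point. We use freely that the total space of a left or right fibration computes the colimit of the corresponding diagram of spaces \cite[Cor.~3.3.4.6]{HTT}.

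\subsection{Localizations of lax slices}

Let $\Iso$ be the nerve of the free-standing isomorphism. The localization $L_WX$ of a marked simplicial set is obtained in two steps. One glues a copy of $\Iso$ to each marked edge, giving $X^+$, and then chooses an inner anodyne map $X^+\to L_WX$ to a quasi-category. In particular $X\to L_WX$ is a weak homotopy equivalence. A marked $\infty$-bicategory is localized by first forgetting its scaling, which inverts all 2-morphisms.

\begin{lemma}\label{lem:basechange}
Let $\cE\to L_WX$ be a composite of left and right fibrations. Then $\cE$ is the localization of $X\times_{L_WX}\cE$ at the edges which lie over marked edges.
\end{lemma}

\begin{proof}
It suffices to treat a single fibration. Pullback along it preserves categorical equivalences \cite[Prop.~3.3.1.3]{HTT}, so we may restrict $\cE$ to $X^+$. This restriction is obtained from $\cE|_X$ by pushouts along the inclusions $\cE|_{\Delta^1}\to\cE|_{\Iso}$. A left or right fibration over the Kan complex $\Iso$ is a Kan fibration. Each inclusion is therefore a weak homotopy equivalence into a Kan complex, that is, a localization at all edges.
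\end{proof}

The $\infty$-categories $\cX_d$ and $\cY_d$ form functors of $\infty$-bicategories $\cX,\cY\colon\DD^\op\to\Cat$, and $f$ induces a natural transformation $\cX\to\cY$. The object $\id_d$ is initial in $\cY_d$ \cite[\S3.2]{AS}. Our starting point is the following theorem.

\begin{theorem}[{\cite[Thm.~3.31]{AS}}]\label{thm:AS}
The following are equivalent.
\begin{enumerate}
\item The functor $f$ is marked cofinal.
\item Each $\cX_d\to\cY_d$ is an equivalence.
\item Each $\cX_d$ has an initial object whose image in $\cY_d$ is initial. Moreover, every marked morphism $d\to f(c)$ is initial in $\cX_d$, and $\cX_b\to\cX_d$ preserves initial objects for every marked $d\to b$.
\end{enumerate}
\end{theorem}

Taking $f$ to be the identity shows that $\cY$ has the properties in (3). The next statement is extracted from the proof of the same theorem.

\begin{proposition}\label{prop:universal}
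Let $\Psi\colon\DD^\op\to\Cat$ be a functor whose values have initial objects, and suppose that marked morphisms preserve them. Up to equivalence, there is a unique natural transformation $\cY\to\Psi$ whose components preserve initial objects.
\end{proposition}

\begin{proof}
By \cite[Lem.~3.24]{AS} and straightening, transformations $\cY\to\Psi$ correspond to sections of the fibration of $\Psi$ which carry marked edges to Cartesian edges. The value of the section at $d$ is the image of $\id_d$. By \cite[Prop.~3.28]{AS}, the fibrewise initial objects span a trivial fibration over $\DD$. Hence there is an essentially unique section with initial values. Over a marked edge, it differs from a Cartesian lift by a morphism between initial objects of a fibre, so it is Cartesian.
\end{proof}

The \emph{hom-fibres} of a functor of $\infty$-categories are the homotopy fibres of the maps it induces on mapping spaces.

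\begin{remark}\label{rem:ordinary}
Let the target be an ordinary category $D$ with the minimal marking. Then $\cY_d=D_{d/}$ and $\CC_{d\up}=\CC\times_DD_{d/}$, so Lemma~\ref{lem:basechange} gives $\cX_d\simeq L_W(\CC^\dagger)\times_DD_{d/}$. The mapping spaces out of $\id_{f(c)}$ in $\cX_{f(c)}$ are the hom-fibres of $L_W(\CC^\dagger)\to D$. It follows that $f$ is marked cofinal if and only if $L_W(\CC^\dagger)\to D$ is an equivalence. Likewise, $f$ is classically cofinal if and only if $hL_W(\CC^\dagger)\to D$ is an equivalence.

The intervals of $f$ are the simplicial sets $\CC\times_DD_u$. Here $D_u$ is the category of pairs $(a,b)$ with $ba=u$. The target is locally scattered if and only if every $D_u$ is scattered.
\end{remark}

\subsection{Links}

For any simplicial set $Z$ over $\Delta^1$, with fibres $Z_0$ and $Z_1$, define $\Lk(Z)$ by the formula of Definition~\ref{def:main}. If $\cZ$ is an $\infty$-category, then $\Lk(\cZ)\to\cZ_0^\op\times\cZ_1$ is a restriction of the twisted arrow fibration, which classifies mapping spaces \cite[\S5.2.1]{HA}. Therefore
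\begin{equation}\label{eq:link}
 |\Lk(\cZ)|\simeq\colim_{(z,z')\in\cZ_0^\op\times\cZ_1}\Map_\cZ(z,z').
\end{equation}

\begin{lemma}\label{lem:linkinv}
Let $Z$ be a marked simplicial set over $\Delta^1$ whose marked edges lie in the fibres. Then $\Lk(Z)\to\Lk(L_WZ)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Passing to $Z^+$ only adds simplices in the fibres, so it does not change the link. Since $\Lk$ preserves colimits, it remains to consider an inner horn $\Lambda^n_i\subset\Delta^n$. If $\Delta^n$ lies in a fibre, both links are empty. Otherwise $\Delta^n=\Delta^p\star\Delta^q$ is the join of its fibres, and by symmetry we may assume $0<i\leq p$. The map on links is then
\[
 (\Lambda^p_i)^\op\times\Delta^q\ \cup\ (\Delta^p)^\op\times\partial\Delta^q\longrightarrow(\Delta^p)^\op\times\Delta^q,
\]
which is anodyne.
\end{proof}

We need the following form of van Kampen's theorem.

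\begin{lemma}\label{lem:vK}
Let $Q$ be a diagram of connected spaces indexed by $\cJ$. Then $\colim Q\to|\cJ|$ is bijective on $\pi_0$. On each component it is surjective on $\pi_1$, with kernel normally generated by the images of the groups $\pi_1Q(j)$.
\end{lemma}

\begin{proof}
The first claim holds because $\pi_0$ preserves colimits. The category of covering spaces of $\colim Q$ is the limit of the categories of covering spaces of the $Q(j)$. Since $Q(j)$ is connected, sets embed fully faithfully into its coverings, as the trivial ones. Hence the coverings of $|\cJ|$ embed fully faithfully into those of $\colim Q$, as the coverings which are trivial on every $Q(j)$. This is the second claim.
\end{proof}

\begin{lemma}\label{lem:pilink}
Let $\cZ$ be an $\infty$-category over $\Delta^1$. Suppose that $\bot\in\cZ_0$ is initial in $h\cZ$ and that $\top\in\cZ_1$ is terminal in $h\cZ$. Then $\Lk(\cZ)$ is connected. Its fundamental group is the quotient of $\pi_1\Map(\bot,\top)$ by the normal closure of the images, under composition, of
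\[
 \pi_1\Map(\bot,z)\quad(z\in\cZ_0)\qquad\text{and}\qquad\pi_1\Map(z',\top)\quad(z'\in\cZ_1).
\]
\end{lemma}

\begin{proof}
Put $\cP=\cZ_0^\op\times\cZ_1$ and $T=\Lk(\cZ)\times_\cP\cP_{/(\bot,\top)}$. Then $T$ is a left fibration over an $\infty$-category with a terminal object. It is therefore weakly equivalent to its fibre over that object, which is $\Map(\bot,\top)$.

On the other hand, $T\to\Lk(\cZ)$ is a right fibration. Its fibre over $t\colon z\to z'$ is the connected space $\Map(\bot,z)\times\Map(z',\top)$. This fibre maps to $|T|\simeq\Map(\bot,\top)$ by $(\alpha,\beta)\mapsto\beta t\alpha$. Now apply Lemma~\ref{lem:vK} to the diagram of fibres.
\end{proof}

\begin{corollary}\label{cor:replace}
The intervals and links of $f$ have the same homotopy types as the $\infty$-categories $\cX_d\times_{\cY_d}\Int(m)$ and their links. If $f$ is marked cofinal, they are all weakly contractible.
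\end{corollary}

\begin{proof}
The projection $\Int(m)\to\cY_d$ is a right fibration followed by a left fibration. In particular it is conservative, so an edge lying over a marked edge cannot cross a cut. The first claim now follows from Lemmas~\ref{lem:basechange} and~\ref{lem:linkinv}.

If $f$ is marked cofinal, the pullback is equivalent to $\Int(m)$, which has an initial object. The indexing category in \eqref{eq:link} then has the terminal object $(\bot,\top)$. So each link is equivalent to $\Map(\bot,\top)\simeq *$.
\end{proof}

\section{The main theorem}

To prove the converse of Corollary~\ref{cor:replace}, we study the hom-fibres of $\cX_d\to\cY_d$. Classical cofinality makes them connected, and the intervals make them acyclic. The links then show that a fundamental group which obstructs cofinality produces an idempotent ideal.

\subsection{Classically cofinal functors}

Call a functor of $\infty$-categories \emph{hom-connected} if it is essentially surjective and its hom-fibres are connected. Such a functor induces an equivalence of homotopy categories. Unlike that weaker property, being hom-connected is stable under base change.

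\begin{proposition}\label{prop:connected}
If $f$ is classically cofinal, then every $\cX_d\to\cY_d$ is hom-connected.
\end{proposition}

\begin{proof}
By \cite[Thm.~5.3.7]{LMRSW}, the hom-connected functors form the left class of a factorization system on $\Cat$ generated by a set $S$. Its right class consists of the functors with discrete hom-fibres. The left class is stable under products with any $\infty$-category.

The $\infty$-category of functors $\DD^\op\to\Cat$ is presentable, and its colimits are pointwise. The maps $\DD(-,d)\times s$ with $s\in S$ generate a factorization system on it \cite[Prop.~5.5.5.7]{HTT}. By the Yoneda lemma, its right class consists of the pointwise right maps. Every map in its left class is pointwise hom-connected, since the generators are. We obtain a factorization
\[
 \cX\longrightarrow\Psi\xrightarrow{\ r\ }\cY
\]
in which the first map is pointwise hom-connected and each $r_d$ induces covering maps on mapping spaces.

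By classical cofinality, $r_d$ is an equivalence on homotopy categories. In particular these coverings are bijective on $\pi_0$. A connected covering of a contractible space is contractible. Hence an object of $\Psi(d)$ is initial as soon as its image in $\cY_d$ is. It follows that each $\Psi(d)$ has an initial object, and that $r$ and the marked morphisms preserve initial objects.

Proposition~\ref{prop:universal} now gives $t\colon\cY\to\Psi$, and its uniqueness clause gives $rt\simeq\id$. Each $t_d$ is essentially surjective, because $hr_d$ is an equivalence. Thus every covering induced by $r_d$ has a section and is bijective on $\pi_0$, so it is an equivalence. We conclude that $r$ is an equivalence.
\end{proof}

The next lemma is a Hurewicz argument, in the spirit of the Hurewicz principle for Quillen cohomology in \cite[\S2.6]{HNP}.

\begin{lemma}\label{lem:hurewicz}
Let $p\colon\cA\to\cB$ induce an equivalence of homotopy categories, and let $x\in\cA$ be such that $p(x)$ is initial. If $\cA\times_\cB\cB_{/b}$ is acyclic for all $b$, then $\Map_\cA(x,a)$ is acyclic for all $a$.
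\end{lemma}

\begin{proof}
We work with functors to the derived $\infty$-category of $\ZZ$. Let $M$ be the fibre of the augmentation $C_*\Map_\cA(x,-)\to\ZZ$. Left Kan extension along $p$ carries the augmentation to a map whose value at $b$ is
\[
 C_*\Map_\cB(p(x),b)\longrightarrow C_*(\cA\times_\cB\cB_{/b}).
\]
This is induced by a map between acyclic spaces, so $p_!M=0$.

Suppose that $M\neq0$, and let $n$ be least with $H_nM\neq0$. The functor $H_nM$ factors through $h\cA\simeq h\cB$, so it has the form $p^*N$. The nonzero truncation map $M\to p^*N[n]$ is adjoint to a nonzero map $p_!M\to N[n]$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:acyclic}
If $f$ is classically cofinal and its intervals are acyclic, then the hom-fibres of every $\cX_d\to\cY_d$ are acyclic.
\end{corollary}

\begin{proof}
Let $x\in\cX_d$ have image $a$. Put $\cB=(\cY_d)_{a/}$ and $\cA=\cX_d\times_{\cY_d}\cB$. By Proposition~\ref{prop:connected}, the functor $\cA\to\cB$ is hom-connected. Its comma categories are acyclic by Corollary~\ref{cor:replace}. The mapping spaces out of $(x,\id_a)$ in $\cA$ are the hom-fibres with source $x$, so Lemma~\ref{lem:hurewicz} applies.
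\end{proof}

\subsection{Scattered targets and cofinality}

The following proposition is the heart of the proof. It holds for every target.

\begin{proposition}\label{prop:ideal}
Suppose that $f$ is classically cofinal, that its intervals are acyclic, and that its links are simply connected. Let $x,y\in\cX_d$, where the image of $x$ in $\cY_d$ is initial, and let $v$ be the image of $y$. If $\Map_{\cX_d}(x,y)$ is not contractible, then $h((\cY_d)_{/v})$ is not scattered.
\end{proposition}

\begin{proof}
Put $\cB=(\cY_d)_{/v}$ and $\cA=\cX_d\times_{\cY_d}\cB$. The projection $p\colon\cA\to\cB$ is hom-connected, and its hom-fibres are acyclic by Corollary~\ref{cor:acyclic}. In particular $h\cA\simeq h\cB$. Lift $x$ and $y$ to objects of $\cA$ lying over an initial and a terminal object of $\cB$. Then
\[
 \Map_\cA(x,y)\simeq\Map_{\cX_d}(x,y)
\]
is a hom-fibre, hence acyclic. As it is not contractible, its fundamental group $G$ is nontrivial.

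For a morphism $m\colon z\to z'$ of $\cA$, put
\[
 K(m)=\ker\Bigl(\pi_1\bigl(\Map_\cA(z,z'),m\bigr)\longrightarrow\pi_1\bigl(\Map_\cB(pz,pz'),pm\bigr)\Bigr).
\]
This is the image of the fundamental group of a hom-fibre, so it is perfect. There are morphisms $x\to z$ and $z'\to y$, unique up to homotopy. Composition with them gives a homomorphism $\rho_m\colon K(m)\to G$, well defined up to conjugacy. Let $I$ be the set of morphisms $m$ of $h\cA$ for which $\rho_m$ is nontrivial.

\emph{The set $I$ is a nonempty ideal.} Up to conjugacy, $\rho_m$ factors as $K(m)\to K(bma)\to G$ for all composable $a$ and $b$. So $I$ is an ideal. It contains the morphism $x\to y$, for which $K=G$.

\emph{It contains no identity.} The group $K(\id_z)$ is perfect. It is also a subgroup of $\pi_1(\Map(z,z),\id_z)$, which is abelian. Hence it is trivial.

\emph{It is idempotent.} Let $m\colon z\to z'$ belong to $I$, and let $\bar m$ be its image in $\cY_d$. Since $\cB\to\cY_d$ is a right fibration, the $\infty$-category $\cB_m$ of factorizations of $pm$ maps to $\Int(\bar m)$ by a trivial fibration. Therefore
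\[
 \cZ:=\cA\times_\cB\cB_m\ \simeq\ \cX_d\times_{\cY_d}\Int(\bar m).
\]
The functor $\cZ\to\cB_m$ is hom-connected. So $z$ and $z'$ give objects $\bot$ and $\top$ which are initial and terminal in $h\cZ$.

Each $w\in\cZ$ determines a factorization $m=m''_wm'_w$ in $h\cA$. The spaces $\Map_\cZ(\bot,w)$ and $\Map_\cZ(w,\top)$ are the hom-fibres of $p$ through $m'_w$ and $m''_w$. Their fundamental groups therefore map onto $K(m'_w)$ and $K(m''_w)$. Similarly, $\pi_1\Map_\cZ(\bot,\top)$ maps onto $K(m)$.

Put $w$ over $0$ if $m'_w\notin I$, and over $1$ otherwise. If there is a morphism $w_1\to w_2$, then $m'_{w_2}$ factors through $m'_{w_1}$. Since $I$ is an ideal, we have defined a functor $h\Int(\bar m)\simeq h\cZ\to[1]$. It is a cut, because $\id_z\notin I$ and $m\in I$.

The link at this cut is simply connected. By Corollary~\ref{cor:replace} and Lemma~\ref{lem:pilink}, the group $K(m)$ is normally generated by the images of the $K(m'_w)$ with $w$ over $0$ and of the $K(m''_w)$ with $w$ over $1$. By the choice of the cut, $\rho_m$ kills the first family. Since $\rho_m$ is nontrivial, there is a $w$ over $1$ with $m''_w\in I$. For this $w$ we also have $m'_w\in I$. So $m$ is a composite of two members of $I$.
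\end{proof}

\begin{theorem}\label{thm:main}
Let $f\colon\CC^\dagger\to\DD^\dagger$ be a functor of marked $\infty$-bicategories, and suppose that $\DD^\dagger$ is locally scattered. The following are equivalent.
\begin{enumerate}
\item The functor $f$ is marked cofinal.
\item The functor $f$ is classically cofinal, and its intervals and links are weakly contractible.
\item The functor $f$ is classically cofinal, its intervals are acyclic, and its links are simply connected.
\end{enumerate}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold for every target.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:AS} and Corollary~\ref{cor:replace} give $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear.

Assume (3). By Proposition~\ref{prop:ideal}, an object of $\cX_d$ is initial whenever its image in $\cY_d$ is. Such objects exist by classical cofinality. The initial objects of $\cX_d$ are therefore exactly those with initial image. Since $\cY$ has the properties in Theorem~\ref{thm:AS}(3), so does $\cX$. Hence $f$ is marked cofinal.
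\end{proof}

We turn to the supply of locally scattered targets. Call a functor $\iota\colon\QQ\to E$ \emph{one-way} if there is no morphism $\iota(q')\to\iota(q)$ for $q<q'$. Call an ordinary category \emph{tame} if it is an EI-category, or is left or right cancellative, or has finite hom-sets and split idempotents.

\begin{lemma}\label{lem:dyadic}
A category which is not scattered receives a conservative functor from $\QQ$. If $D$ is tame and $D_u$ is not scattered, then there is a one-way functor $\QQ\to D_u$.
\end{lemma}

\begin{proof}
Let $I$ be a nonempty idempotent ideal without identities. It contains no isomorphisms. Bisect a member of $I$ repeatedly within $I$. This gives a functor on the dyadic rationals in $[0,1]$ which sends every non-identity arrow into $I$. Its restriction $\iota$ to the open interval, which is isomorphic to $\QQ$, is conservative.

Now let $I$ be an ideal of $D_u$, and suppose that $\iota$ is not one-way. Then $I$ contains an endomorphism $e$ of some $(a,b)$. If $D$ is EI, then $e$ is invertible. If $D$ is left or right cancellative, then $e$ is the identity, since $ea=a$ and $be=b$. In the third case we may replace $e$ by an idempotent power, and write $e=sr$ with $rs=\id$. This is also a splitting in $D_u$, through $(ra,bs)$, so $res=\id$ lies in $I$. Each case contradicts the choice of $I$.
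\end{proof}

\begin{proposition}\label{prop:examples}
The following are locally scattered.
\begin{enumerate}
\item Every $\DD^\dagger$ such that no $h\cY_d$ receives a conservative functor from $\QQ$. This includes all maximal markings. With the minimal marking, it includes scattered posets and finite 2-categories without non-identity endomorphisms in dimensions one and two.
\item With the minimal marking, every finite category in which idempotents split, and the categories $\Delta$, $\mathrm{Fin}$, $\mathrm{Fin}_*$ and their opposites.
\end{enumerate}
\end{proposition}

\begin{proof}
The first sentence of (1) follows from Lemma~\ref{lem:dyadic}, since $h((\cY_d)_{/v})\to h\cY_d$ is conservative. For the maximal marking, every object of $\cY_d$ is initial, so $\cY_d\simeq *$. For a poset, $\cY_d$ is a subposet. For the finite 2-categories in question, $h\cY_d$ is equivalent to a finite EI-category.

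The categories in (2) are tame. By Lemma~\ref{lem:dyadic}, it suffices to check that the poset reflection of each $D_u$ is finite. This is clear for finite $D$. In the remaining cases, a morphism $(a,b)\to(a',b')$ exists as soon as $a$ and $a'$ induce the same equivalence relation and $b$ and $b'$ have the same image. We construct it on each fibre of $b$. If the fibre meets the image of $a$, retract it onto the intersection, monotonically in the case of $\Delta$, and then apply $a(i)\mapsto a'(i)$. Otherwise send it to one point of the corresponding fibre of $b'$. Finally, passing to $D^\op$ replaces $D_u$ by its opposite.
\end{proof}

\begin{remark}
If $\DD$ is maximally marked, there are no cuts, and the intervals are weakly equivalent to the lax slices $\CC_{d\up}$. If moreover $\CC$ and $\DD$ are $\infty$-categories and $\CC$ is maximally marked, then classical cofinality follows from the contractibility of the slices. Theorem~\ref{thm:main} then becomes the usual Theorem A.
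\end{remark}

\subsection{Necessity of the hypothesis}

From now on, $D$ is an ordinary category with the minimal marking. The source of a functor $f\colon\cC\to D$ is an $\infty$-category, marked by the morphisms which $f$ inverts. For a simplicial set $J$ over $D$, let $N_f(J)$ be the space of lifts, that is, the homotopy fibre of $\Fun(J,\cC)^\simeq\to\Fun(J,D)^\simeq$.

\begin{definition}\label{def:test}
A \emph{test of degree at most $k$} is a diagram $j\mapsto J_j$ of simplicial sets over $D$, indexed by a small $\infty$-category $\cJ$, such that each $J_j$ is a disjoint union of at most $k$ standard simplices. Their dimensions need not be bounded. A functor $f$ \emph{passes} the test if
\[
 \colim_{j\in\cJ^\op}N_f(J_j)\longrightarrow|\cJ|
\]
is an equivalence. The test is \emph{sound} if every marked cofinal functor from an ordinary category to $D$ passes it.
\end{definition}

\begin{lemma}\label{lem:degreeone}
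The weak contractibility of a comma category, of an interval, or of a link is expressed by a test of degree one with $|\cJ|\simeq *$.
\end{lemma}

\begin{proof}
Let $E\to D$ be an isofibration of ordinary categories. The Segal space $[n]\mapsto\coprod_{\tau\in E_n}N_f(\tau)$ has completion $\cC\times_DE$, and completion does not change the realization \cite{Re}. So the test indexed by the category of simplices of $E$ asks that $|\cC\times_DE|\to|E|$ be an equivalence. Take $E=D_{d/}$ or $E=D_u$.

For links, apply the same argument to $\Tw(\cC)\to\Tw(D)$ and to the weakly contractible category $E=\Lk(D_u)$. The lifts of an $n$-simplex of $\Tw(D)$ are the lifts of the corresponding $(2n+1)$-simplex of $D$.
\end{proof}

Our counterexamples $f$ will be equivalences on maximal subgroupoids and on homotopy categories. Write $F(m)$ for the hom-fibre over $m$. By Remark~\ref{rem:ordinary}, such an $f$ is classically cofinal, and it is marked cofinal only if all $F(m)$ are contractible. For a simplex $\sigma=(m_1,\dots,m_n)$ of $D$, the Segal condition gives
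\begin{equation}\label{eq:segal}
 N_f(\sigma)\simeq F(m_1)\times\dots\times F(m_n).
\end{equation}

We use two facts about the group $\Sym(S)$ of all permutations of a countably infinite set. It is acyclic, and in particular perfect \cite{HM}. Its proper normal subgroups consist of permutations with finite support \cite{SU}. Hence it is normally generated by $\Sym(S')$ for every infinite $S'\subseteq S$.

\begin{theorem}\label{thm:sharp}
Suppose that some $D_u$ receives a one-way functor from $\QQ$. Then there is a classically cofinal functor into $D$ which has weakly contractible intervals and links and is not marked cofinal. Consequently, for tame $D$, the conditions of Theorem~\ref{thm:main} are equivalent for all functors into $D$ if and only if $D$ is locally scattered.
\end{theorem}

\begin{proof}
The second claim follows from the first, Lemma~\ref{lem:dyadic} and Theorem~\ref{thm:main}. Let $\iota\colon\QQ\to D_u$ be one-way, and write $m_{qq'}$ for the morphism of $D$ underlying $\iota(q)\to\iota(q')$.

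\emph{Step 1: a system of groups.} For $z\in D_u$, let $T(z)$ be the set of $q$ for which a morphism $\iota(q)\to z$ exists. If $bma=u$, put $S(a,m,b)=T(ma,b)\setminus T(a,bm)$. Then
\[
 S(a,m_2m_1,b)=S(a,m_1,bm_2)\sqcup S(m_1a,m_2,b).
\]
Define
\[
 \widehat G(m)=\prod_{(a,b)\,:\,bma=u}\Sym S(a,m,b).
\]
Disjoint union of permutations gives associative homomorphisms $\widehat G(m_2)\times\widehat G(m_1)\to\widehat G(m_2m_1)$. The group $\widehat G(m)$ is trivial when $m$ is invertible. We refer to the resulting maps $\widehat G(m)\to\widehat G(bma)$ as \emph{whiskerings}.

For $q<q'$, the arrow $\iota(q)\to\iota(q')$ singles out a direct factor $H_{qq'}$ of $\widehat G(m_{qq'})$. Since $\iota$ is one-way, this factor is $\Sym((q,q']\cap\QQ)$. Let $G(m)\subseteq\widehat G(m)$ be generated by the whiskerings of the $H_{qq'}$ along all factorizations $m=b\,m_{qq'}a$. The groups $G(m)$ are perfect, are closed under composition, and are not all trivial.

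\emph{Step 2: normal generation.} Let $q\leq r<r'\leq q'$, and let $N$ be a normal subgroup of $G(m_{qq'})$ which contains the whiskering of $H_{rr'}$. We claim that $N$ contains $H_{qq'}$. For $h\in H_{rr'}$, the whiskered element $h'$ has coordinate $h$ in the direct factor $H_{qq'}$. So $[h,t]=[h',t]\in N$ for all $t\in H_{qq'}$. The elements $h$ are thus central in $H_{qq'}/(N\cap H_{qq'})$, and they normally generate it. This quotient is therefore abelian and perfect, which proves the claim.

Now fix a cut of $D_m$. Let $N\subseteq G(m)$ be normally generated by the whiskerings of $G(m_1)$ for $(m_1,m_2)$ over $0$ and of $G(m_2)$ for $(m_1,m_2)$ over $1$. Given $m=b\,m_{qq'}a$, choose $q<r<q'$. The factorization $(m_{qr}a,\,b\,m_{rq'})$ lies over $0$ or over $1$. So $N$ contains the corresponding whiskering of $H_{qr}$ or of $H_{rq'}$. By the claim, applied to the preimage of $N$ in $G(m_{qq'})$, it contains that of $H_{qq'}$. Hence $N=G(m)$.

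\emph{Step 3: removing homology.} For a pointed connected space $X$, let $AX$ be the homotopy fibre of the plus construction of $X$. The functor $A$ preserves finite products, and $AX$ is acyclic. If $\pi_1X$ is perfect, then $\pi_1AX\to\pi_1X$ is surjective with central kernel \cite{Dr,HH}.

Apply $A$ to the presheaf of pointed spaces $(m_1,\dots,m_n)\mapsto\prod_iBG(m_i)$ on the simplices of $D$. The result is a Segal space over $D$. It presents a functor $f\colon\cC\to D$ of the kind described above, with $F(m)=ABG(m)$. Some $F(m)$ is not contractible, so $f$ is not marked cofinal.

By \eqref{eq:segal} and Lemma~\ref{lem:degreeone}, all intervals and links of $f$ are acyclic. The intervals are simply connected, since their homotopy categories $D_m$ have initial objects. By Lemma~\ref{lem:pilink} and Step 2, the fundamental group of a link is the quotient of $\pi_1F(m)$ by a normal subgroup which maps onto $G(m)$. This quotient is generated by central elements and is perfect, so it is trivial.
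\end{proof}

\subsection{Tests of finite degree}

Finally, we show that over the simplest targets which are not scattered, no other test of finite degree can replace the links. The counting argument in Step 3 is modelled on pebble games on directed graphs \cite{CS}.

\begin{theorem}\label{thm:nogo}
Let $D$ be an EI-category which receives a conservative functor from $\QQ$, or let $D$ be the monoid $\{1,e\}$ with $e^2=e$. Then there is a classically cofinal functor $f\colon\cC\to D$ from a $(2,1)$-category which passes every sound test of finite degree and is not marked cofinal.
\end{theorem}

\begin{proof}
\emph{Step 1: the functor.} We construct $f$ with hom-fibres $BG(m)$ such that:
\begin{enumerate}[label=(\alph*)]
\item every $G(m)$ is acyclic, and it is trivial when $m$ is invertible;
\item the set $I$ of morphisms with $G(m)\neq1$ is a nonempty idempotent ideal;
\item for $m\in I$, the image of each whiskering $G(m)\to G(bma)$ normally generates its target.
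\end{enumerate}
For the monoid, take the one-object bicategory whose morphisms are the empty and the countably infinite sets. Composition is disjoint union, and the 2-morphisms are the bijections.

In the EI case, let $\iota\colon\QQ\to D$ be conservative. Let $S(m)$ be the set of $q$ such that $\iota(q')\to\iota(q'')$ is a factor of $m$ for some $q'<q<q''$. This set is empty or infinite. Factors of isomorphisms in an EI-category are isomorphisms, so $S(m)$ is empty when $m$ is invertible. The subsets $S(m_1)$ and $S(m_2)$ of $S(m_2m_1)$ are disjoint, since a common element $q$ would give an endomorphism of $\iota(q)$ with a non-invertible factor.

The groups $G(m)=\Sym S(m)$ therefore form a strict 2-category over $D$. If $q\in S(m)$, then factoring $m$ at $\iota(q)$ writes it as a composite of two members of $I$. In both cases, (a)--(c) now follow from the stated facts about symmetric groups.

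\emph{Step 2: live edges.} Fix a sound test of degree at most $k$. Colimits of spaces are universal, so a functor passes it if and only if it passes its restrictions to the homotopy fibres of $\cJ\to|\cJ|$. We may thus assume that $|\cJ|$ is contractible. Put $T=\colim_jN_f(J_j)$. By \eqref{eq:segal} and (a), the space $T$ is acyclic.

The \emph{spine edges} of $J_j$ are the edges $\{i,i+1\}$ of its components. For a spine edge $\epsilon$, write $G(\epsilon)$ for the group of its image in $D$. The map $N_f(J_j)\to T$ gives a homomorphism
\[
 \rho_j\colon\prod_\epsilon G(\epsilon)\longrightarrow\pi_1T,
\]
well defined up to conjugacy. Call $\epsilon$ \emph{live} if $\rho_j$ is nontrivial on $G(\epsilon)$. If no edge is live, then $T$ is simply connected by Lemma~\ref{lem:vK}, hence contractible, and $f$ passes the test.

Let $\alpha\colon J_{j'}\to J_j$ be a map of the diagram. Say that a spine edge $\epsilon'$ of $J_{j'}$ \emph{covers} the spine edges of $J_j$ which lie between the endpoints of $\alpha(\epsilon')$. Up to conjugacy, the restriction of $\rho_j$ to $G(\epsilon)$ is the product of the homomorphisms
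\[
 G(\epsilon)\longrightarrow G(\epsilon')\xrightarrow{\ \rho_{j'}\ }\pi_1T
\]
over all $\epsilon'$ which cover $\epsilon$. These homomorphisms have commuting images. We deduce:
\begin{enumerate}[label=(L\arabic*)]
\item every live edge of $J_j$ is covered by a live edge of $J_{j'}$;
\item if a live edge $\epsilon'$ covers $\epsilon$, and $\epsilon$ lies over a member of $I$, then $\epsilon$ is live.
\end{enumerate}
The first is immediate. For the second, suppose that the product is trivial. Then the image of the factor belonging to $\epsilon'$ lies in the product of the other images, so it is abelian. It is therefore trivial, as $G(\epsilon)$ is perfect. By (c), $\rho_{j'}$ kills $G(\epsilon')$, which is a contradiction.

\emph{Step 3: a live edge contradicts soundness.} Suppose that $\epsilon_0$ is a live edge of a component $\Delta^n$ of $J_{j_0}$, lying over $m\in I$. Choose $h\geq1$ with
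\begin{equation}\label{eq:h}
 2^h>4k(h+2)^{2k}.
\end{equation}
By (b), $m$ is a composite of $2^h$ members of $I$. Let $B\subseteq\Delta^{2^h}$ be the union of the triangles $\{a,(a+b)/2,b\}$, where $[a,b]$ runs through the dyadic subintervals of $[0,2^h]$ of length at least two. Form a simplicial set $Z$ over $D$ as follows.
\begin{itemize}
\item Glue $B$ to the nerve of $D$ along its spine, using the chosen factorization of $m$.
\item Glue on a copy of $\Delta^n$ along its spine. Send $\epsilon_0$ to the edge $\{0,2^h\}$ of $B$, and the other spine edges to their images in $D$.
\end{itemize}
The inclusion $D\to Z$ is inner anodyne, so the retraction $Z\to D$ is a categorical equivalence.

Let $C'$ be the category of simplices of $Z$. The last vertex map $C'\to Z$ is surjective on simplices, and it is a localization \cite[Prop.~7.3.15]{Ci}. By Remark~\ref{rem:ordinary}, the composite $f'\colon C'\to D$ is marked cofinal. Soundness implies that $\colim_jN_{f'}(J_j)$ is connected.

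The category $C'$ has no non-identity isomorphisms. So $N_{f'}(J)$ is the set of maps $J\to C'$ together with an isomorphism between the two resulting maps $J\to D$. Each element $\phi$ has an underlying map $J\to Z$, which we also denote by $\phi$. Every map $J_j\to Z$ over $D$ arises in this way.

Assign to each edge of $Z$ a \emph{shadow} in $\{0,\dots,2^h-1\}$. An edge $\{a,b\}$ of $B$ with $b-a\geq2$ has shadow $\{a,\dots,b-1\}$. An edge of the attached $\Delta^n$ which spans $\epsilon_0$ has full shadow. All other edges have empty shadow. An edge with nonempty shadow lies over a member of $I$. Every simplex $\tau$ of $Z$ factors through $D$, a triangle of $B$, or the attached $\Delta^n$. Inspection of these three cases shows:
\begin{enumerate}[label=(S\arabic*)]
\item at most two spine edges of $\tau$ have nonempty shadow;
\item the shadow of an edge of $\tau$ contains the shadows of the spine edges between its endpoints, and exceeds their union by at most two elements.
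\end{enumerate}

For $\phi\in N_{f'}(J_j)$, let $\sh(\phi)$ be the union of the shadows of the images of the live edges of $J_j$. By (S1), it is a union of at most $2k$ dyadic blocks. Any two such blocks are nested or disjoint, so $|\sh(\phi)|$ is a sum of at most $2k$ powers of two. It can therefore take at most $(h+2)^{2k}$ values.

Let $\alpha\colon J_{j'}\to J_j$ be a map of the diagram. By (L1) and (S2), we have $\sh(\phi)\subseteq\sh(\phi\alpha)$. By (L2) and (S2), each live edge of $J_{j'}$ contributes at most two further elements. By (S1), at most $2k$ edges contribute. Hence $|\sh(\phi)|$ and $|\sh(\phi\alpha)|$ differ by at most $4k$.

Now consider two elements of $N_{f'}(J_{j_0})$. The first lifts $J_{j_0}\to D\subseteq Z$, and it has $|\sh|=0$. The second uses the attached copy of $\Delta^n$ on the component of $\epsilon_0$, and it has $|\sh|=2^h$. Since the colimit is connected, they are joined by a zigzag of maps of the diagram. Along this zigzag, $|\sh|$ moves from $0$ to $2^h$ in steps of size at most $4k$. It thus takes at least $2^h/(4k)$ values, which contradicts \eqref{eq:h}.
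\end{proof}

For EI-categories, then, either degree one suffices or no finite degree does.

\begin{corollary}
For an EI-category $D$ with the minimal marking, the following are equivalent.
\begin{enumerate}
\item There is no conservative functor $\QQ\to D$.
\item A functor into $D$ is marked cofinal if and only if it is classically cofinal and has weakly contractible intervals and links.
\item There is a family of tests, each of finite degree, such that a functor into $D$ is marked cofinal if and only if it is classically cofinal and passes all of them.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:examples} and Theorem~\ref{thm:main} give $(1)\Rightarrow(2)$. Lemma~\ref{lem:degreeone} gives $(2)\Rightarrow(3)$. The tests in (3) are necessarily sound, so Theorem~\ref{thm:nogo} gives $(3)\Rightarrow(1)$.
\end{proof}

\end{document}
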